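\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\newcommand{\tp}[2]{\langle #1,#2]}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Wb}{\bar W}
\newcommand{\WL}{\mathcal{W}}
\newcommand{\Qb}{\bar{\mathrm{Q}}}

\title{Null Polygonal Wilson Loops in Full $\mathcal{N}=4$ Superspace\\
beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the expectation value of planar null polygonal Wilson loops in full
$\mathcal{N}=4$ superspace beyond one loop. At $\ell$ loops, the terms with
$4\ell$ more $\theta$'s than $\bar\theta$'s are tree amplitudes. We compute
the next set of terms, those with an excess of $4(\ell-1)$, for every $\ell$,
for any number of edges and to all orders in $\bar\theta$. Once the one-loop
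divergences are factored out, the result is the one-loop N$^{\ell-1}$MHV ratio
function plus an explicit sum of dilogarithms, and it is exactly
superconformal. For the two-loop hexagon it reduces to a one-line formula in
ambitwistor cross-ratios.
\end{abstract}

\section{Introduction}

Null polygonal Wilson loops in planar $\mathcal{N}=4$ super-Yang--Mills theory
compute maximally-helicity-violating (MHV) amplitudes~\cite{duality}. Their
lift to chiral superspace computes all the other helicity
configurations~\cite{MS,CH1}. The chiral loop, however, is not invariant under
the supercharges $\Qb$, even after its divergences have been removed.
Caron-Huot conjectured that the symmetry is restored if the contour is also
allowed to depend on $\bar\theta$~\cite{CH2}.

The geometry of such contours was worked out by Beisert and Vergu~\cite{BV}.
Beisert, He, Schwab and Vergu~\cite{BHSV} then computed the one-loop
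expectation value to all orders in the fermionic coordinates. Only the free
propagator is needed at that order, and they left the non-abelian computation
at higher loops open.

To our knowledge, no genuinely non-chiral term has since been computed beyond
one loop with its full dependence on $\bar\theta$. The weak-coupling results
for smooth contours in full superspace also stop at one loop~\cite{smooth}.
What is known at higher loops concerns the first order in $\bar\theta$. The
two-loop $\theta\bar\theta$ term was found in ref.~\cite{CH2}, and the linear
term in general underlies the $\Qb$ equation of Caron-Huot and He~\cite{CHH}
and of Bullimore and Skinner~\cite{BS2}. Recent work on that equation, for
example~\cite{DRW,CSTVZ}, stays within chiral superspace.

To describe our result, let the hypercharge $h$ of a term be one quarter of the
number of $\theta$'s minus the number of $\bar\theta$'s. At order
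$(g^2N)^\ell$ one has $|h|\le\ell$. The terms with $h=\ell$ are chiral and
equal to the N$^\ell$MHV tree amplitude, and those with $h=-\ell$ are their
conjugates. The first terms which involve both chiralities have
\begin{equation}
h=\pm(\ell-1).
\end{equation}
Ref.~\cite{BHSV} treats $\ell=1$. Here we determine these terms for all
$\ell\geq2$ and all polygons. The answer is eq.~\eqref{eq:main}. It is finite
after the natural subtraction, and it is invariant under all of
$\mathfrak{psu}(2,2|4)$, which confirms the conjecture of ref.~\cite{CH2} in
this sector. For the hexagon we bring it to the manifestly invariant
form~\eqref{eq:hexagon}.

Several of the ideas we use come from earlier work. Inserting a fermion on an
edge goes back to ref.~\cite{CH2}, and extracting the insertion from a polygon
with one more edge to refs.~\cite{CHH,BS2}. Evaluating it by BCFW recursion,
and comparing two recursions to show convergence, is due to ref.~\cite{CHH}.
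Three steps are new. We write the insertion on an edge with arbitrary
$\bar\theta$ as a single Berezin integral. We evaluate this integral exactly.
Finally, we prove that the resulting equations for neighboring edges are
compatible, a question which does not arise at first order in $\bar\theta$, and
we integrate them.

The derivation is at the usual level of perturbative field theory. As in
ref.~\cite{BHSV}, we use the on-shell superspace constraints inside
correlators. We take as input the known tree-level and one-loop results for the
\emph{chiral} loop, which are stated in Sec.~\ref{sec:chiral}. Our treatment of
divergences is specified in Sec.~\ref{sec:reg}.

We proceed as follows. Sec.~\ref{sec:super} sets up the expansion around the
self-dual theory. In Sec.~\ref{sec:insertion} we derive the edge insertion, and
in Sec.~\ref{sec:vev} we compute the expectation value. Superconformal
invariance is shown in Sec.~\ref{sec:symmetry}. Sec.~\ref{sec:two} spells out
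the two-loop case, and Sec.~\ref{sec:concl} lists what remains open. The
appendix compares the hexagon with the known amplitude.

\section{$\mathcal{N}=4$ SYM in Superspace}
\label{sec:super}

We work in complexified superspace, with $n\ge5$ edges in generic position.
Functions of Grassmann-valued arguments are defined by expanding in the
nilpotent parts. Logarithms are defined in the Euclidean region and continued
from there.

\subsection{Ambitwistors}

We use coordinates $(x_{\alpha\dot\alpha},\theta^a_\alpha,
\bar\theta_{a\dot\alpha})$, where $x$ is the chiral coordinate $x^+$ of
ref.~\cite{BHSV} up to constant factors. A twistor is written as
$Z=(\lambda,\mu|\chi)=(z_1,z_2,z_3,z_4|\chi)$. The twistors incident to a point
are $(\lambda,\lambda x|\lambda\theta)$. The conjugate twistors incident to it
are the linear forms
\begin{equation}\label{eq:incidence}
Z\cdot\Wb=\bigl(\mu-\lambda x-(\chi-\lambda\theta)\bar\theta\bigr)_{\dot\alpha}
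\bar\lambda^{\dot\alpha}.
\end{equation}
The $k$-th edge of a null polygon is the ``fat'' null line of points incident
to a pair $(W_k,\Wb_k)$~\cite{BV}. The brackets $\tp{j}{k}=W_j\cdot\Wb_k$ are
superconformal invariants and vanish for $|j-k|\le1$. We will need the
determinants
\begin{equation}
\Delta_{j,k}=\tp{j-1}{k-1}\tp{j}{k}-\tp{j-1}{k}\tp{j}{k-1},
\end{equation}
which are proportional to the squared mixed intervals $(x^{+-}_{j,k})^2$.

At fixed $W$'s, each $\Wb_k$ is determined up to scale by its four fermionic
components $\bar\chi_k$, and these are unconstrained. We write $\delta_k$ for a
variation of $\bar\chi_k$ at fixed $W$'s, and $\delta=\sum_k\delta_k$. The
parameters are odd, so these variations are even operations. A superscript $0$
means that $\bar\chi$ is set to zero. In particular
$Z\cdot\Wb^0_k=\br{Z,k-1,k,k+1}$ is a bosonic four-bracket.

The twistor line $(j-1\,j)$ and its intersection $I_{jk}$ with the hyperplane
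$\Wb_k$ are
\begin{equation}
I_j(t)=W_j-tW_{j-1},\qquad
t_{jk}=\frac{\tp{j}{k}}{\tp{j-1}{k}}\,,\qquad I_{jk}=I_j(t_{jk}).
\end{equation}
It follows that
\begin{equation}\label{eq:DeltaI}
\Delta_{j,k+1}=\tp{j-1}{k}\;I_{jk}\cdot\Wb_{k+1},\qquad
\Delta_{j,k}=-\tp{j-1}{k}\;I_{jk}\cdot\Wb_{k-1}.
\end{equation}

\subsection{Expansion around the Self-Dual Theory}

The supersymmetry covariant derivatives are
\begin{equation}
D^\alpha_a=\frac{\partial}{\partial\theta^a_\alpha}
+\bar\theta_{a\dot\alpha}\frac{\partial}{\partial x_{\alpha\dot\alpha}}\,,
\qquad
\bar D^{a\dot\alpha}=\frac{\partial}{\partial\bar\theta_{a\dot\alpha}}\,.
\end{equation}
Let $\kappa=g_{\rm YM}^2N/16\pi^2$, in the conventions of refs.~\cite{CH2,CHH}.
Following refs.~\cite{CH2,BS2} we rescale $\theta\to\kappa^{-1/4}\theta$ and
$\bar\theta\to\kappa^{1/4}\bar\theta$, together with the component fields. The
action becomes that of the self-dual theory~\cite{SD} plus $\kappa$ times an
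interaction. The constraints on the superconnection~\cite{constraints} become
\begin{equation}\label{eq:constraints}
\{\nabla^\alpha_a,\nabla^\beta_b\}=\varepsilon^{\alpha\beta}\Phi_{ab},\quad
\{\bar\nabla^{a\dot\alpha},\bar\nabla^{b\dot\beta}\}
=\tilde\kappa\,\varepsilon^{\dot\alpha\dot\beta}\Phi^{ab},\quad
\{\nabla^\alpha_a,\bar\nabla^{b\dot\beta}\}=\delta_a^b\nabla^{\alpha\dot\beta}.
\end{equation}
Here $\Phi^{ab}=\frac12\varepsilon^{abcd}\Phi_{cd}$,
$\varepsilon^{12}=\varepsilon^{\dot1\dot2}=1$, and $\tilde\kappa$ is a fixed
numerical multiple of $\kappa$. The constraints are superconformally covariant
and make the connection flat on fat null lines. The Jacobi identity for
$\bar\nabla^{a\dot\alpha},\nabla^\beta_b,\bar\nabla^{b\dot\beta}$, averaged
over the three values $b\neq a$, gives
\begin{equation}\label{eq:bianchi}
[\bar\nabla^{a\dot\alpha},\nabla^{\beta\dot\beta}]
=-\tfrac13\tilde\kappa\,\varepsilon^{\dot\alpha\dot\beta}\,
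\nabla^\beta_b\Phi^{ab}.
\end{equation}

The rescaling moves an $\ell$-loop term of hypercharge $h$ to order
$\kappa^{\ell-h}$. We therefore write
\begin{equation}\label{eq:expansion}
\br{\WL}=R+\kappa\,\WL_1+\mathcal{O}(\kappa^2),\qquad \WL_1=R\,M+P.
\end{equation}
The function $R$ contains all terms with $h=\ell$, and $\WL_1$ all terms with
$h=\ell-1$. The part of $\WL_1$ with $h=0$ is $M$, the mixed-chirality sum
$M^{(1)}_{n,+-}$ of ref.~\cite{BHSV}. By Sec.~6.2 of that paper, for well
separated edges the coefficient of $\delta\log\tp{j}{k}$ in $\delta M$ is
\begin{equation}\label{eq:dM}
\log\frac{\Delta_{j+1,k}\,\Delta_{j,k+1}}{\Delta_{j,k}\,\Delta_{j+1,k+1}}\,.
\end{equation}
The same normalization appears in eqs.~(3.15) and (3.16) of ref.~\cite{CH2}.
Our task is to compute $P$. The terms with $h=-(\ell-1)$ then follow by parity.

\subsection{Chiral Results}
\label{sec:chiral}

In the self-dual theory the planar expectation value $R(1,\dots,n)$ is the tree
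superamplitude divided by its MHV part~\cite{MS,CH1,BS1}. It is a rational
superconformal invariant of weight zero in each $W_j$, and it equals $1$ for
$n\le4$. Its only singularities are simple poles at $\br{i-1,i,j-1,j}=0$. Its
NMHV part $R^{(1)}$ is a sum of the invariants
\begin{equation}
[a,b,c,d,e]=\frac{\delta^{0|4}(\br{abcd}\chi_e+\text{cyclic})}
{\br{abcd}\br{bcde}\br{cdea}\br{deab}\br{eabc}}\,.
\end{equation}
For four consecutive twistors $A,Y,Z,A'$, the function $R(\dots,A,Y,Z,A',\dots)$
is given by either of two mirror-image BCFW recursions~\cite{BCFW,BS1},
\begin{align}
&R(\dots,A,Z,A',\dots)+\sum_j[A,Y,Z,j-1,j]\,
R(Z,A',\dots,j-1,J)\,R(J,j,\dots,A,\hat Y),\label{eq:bcfw1}\\
&R(\dots,A,Y,A',\dots)+\sum_j[Y,Z,A',j-1,j]\,
R(\hat Z,A',\dots,j-1,J)\,R(J,j,\dots,A,Y).\label{eq:bcfw2}
\end{align}
The sums run over the lines $(j-1\,j)$ for which the bracket has five distinct
entries. The point $J$ is the intersection of $(j-1\,j)$ with the plane of the
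first three entries, while $\hat Y=(AY)\cap(Z,j-1,j)$ and
$\hat Z=(ZA')\cap(Y,j-1,j)$.

For a point $J$ on the line $(j-1\,j)$, we define the product of the two
polygons obtained by cutting from $W_k$ to $J$,
\begin{equation}
T_{jk}(J)=R(k,k+1,\dots,j-1,J)\;R(J,j,\dots,k-1,k).
\end{equation}

At $\bar\chi=0$ the contour lies in chiral superspace, and $P^0$ is the
one-loop ratio function.\footnote{We adopt the definition of the chiral loop
which preserves chiral supersymmetry and is dual to the amplitudes. In
dimensional reduction this requires finite counterterms~\cite{anomaly}.}
It is known for all $n$ and all Grassmann degrees~\cite{ratio}. It is invariant
under conformal transformations, R-symmetry and the supercharges
$\sum_i z_i\,\partial/\partial\chi_i$. The remaining generators
$\Qb=\sum_i\chi_i\,\partial/\partial z_i$ act as~\cite{BHMP,CHH}
\begin{equation}\label{eq:Qbar}
\Qb P^0=\sum_{k=1}^n\sum_{j=k+3}^{k-2}\bigl(T_{jk}(I^0_{jk})-R\bigr)
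\log\frac{\br{k,k+1,j-1,j}}{\br{k-1,k,j-1,j}}\;\Qb\log t^0_{jk}.
\end{equation}
Ranges of labels are always understood cyclically. We use \eqref{eq:Qbar} only
in Sec.~\ref{sec:symmetry}.\footnote{This is eq.~(3.11) of ref.~\cite{CHH},
where the ratio under $\Qb$ is printed inverted. The overall sign given here is
the one obeyed by the hexagon function (3.19) of the same paper, as
Sec.~\ref{sec:hexagon} confirms.}

\section{Edge Insertion}
\label{sec:insertion}

We will determine $P$ from its variations $\delta_kP$. In this section we
express them through the tree function with $n+1$ edges.

\subsection{Variation of an Edge}

The variation $\delta_k$ changes only the $k$-th fat line. The two ends of this
edge slide along the neighboring fat lines, where the connection is flat. Hence
$\delta_k$ inserts a field strength on edge $k$ alone.

By a superconformal transformation we can set
\begin{equation}\label{eq:frame}
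W_{k-1}=(1,0,0,0|0),\qquad W_k=(0,1,0,0|0),\qquad W_{k+1}=(1,0,1,0|0).
\end{equation}
The edge can then be taken to be the curve
\begin{equation}
x_{1\dot1}=\tau,\qquad\bar\theta_{a\dot1}=\rho_a(\tau),\qquad
\bar\theta_{a\dot2}=\beta_a,\qquad 0\le\tau\le1,
\end{equation}
with all other coordinates zero. Here $\beta$ is constant, and $\rho(\tau)$ is
any interpolation between the two vertices. By \eqref{eq:incidence}, the
conjugate twistors through the point $\tau$ are spanned by
\begin{equation}\label{eq:V}
Z\cdot\Wb_k=z_4-\chi\beta,\qquad
Z\cdot\bar V_\tau=z_3-\tau z_1-\chi\rho(\tau).
\end{equation}
Modulo $\Wb_k$ we have $\bar V_0\propto\Wb_{k-1}$ and
$\bar V_1\propto\Wb_{k+1}$.

The tangent vector is
$\partial_\tau=\partial/\partial x_{1\dot1}+\dot\rho_b\bar D^{b\dot1}$. The
variation is $\delta\beta_a\bar D^{a\dot2}$, plus a vector tangent to the fat
line which does not contribute. From \eqref{eq:constraints} and
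\eqref{eq:bianchi}, the inserted field strength is
\begin{equation}\label{eq:F}
F(\delta_k,\partial_\tau)=\tilde\kappa\,\delta\beta_a
\bigl(\tfrac13\nabla^1_b\Phi^{ab}+\dot\rho_b\Phi^{ab}\bigr).
\end{equation}
It carries an explicit factor of the coupling. For $\delta_k\WL_1$ we may thus
evaluate both the fields and the correlator in the self-dual theory.

At $\tilde\kappa=0$ we can choose a gauge with $\bar\nabla=\bar D$. The last
constraint in \eqref{eq:constraints} and eq.~\eqref{eq:bianchi} then say that
the connection is pulled back from chiral superspace, whose coordinates we call
$y_\alpha^I=(x_{\alpha\dot\alpha},\theta^a_\alpha)$. The first constraint holds
for all $\bar\theta$, so every chiral curvature
$[\nabla^\alpha_I,\nabla^\beta_J\}$ is proportional to
$\varepsilon^{\alpha\beta}$. In other words, the connection is flat on the
plane $\lambda^\alpha y_\alpha=\text{const}$ defined by any twistor. This has
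the familiar light-cone solution~\cite{SD}
\begin{equation}\label{eq:K}
A^1_I=0,\qquad A^2_I=\frac{\partial K}{\partial y_1^I}\,,
\end{equation}
with a matrix-valued prepotential $K$. In this gauge $\nabla^1_a=D^1_a$ and
$\Phi_{ab}=D^1_aD^1_bK$. No commutator terms have been dropped.

The edge lies in the plane $y_2=0$ of $W_k$. We label the points of this plane
by the twistors $B=(1,0,y_1)$ and write $K(B)$. For odd parameters $\zeta^a$,
the operator $\exp(\zeta^aD^1_a)$ translates the point $\tau$ of the edge to
\begin{equation}
B(\tau,\zeta)=\bigl(1,\,0,\,\tau+\zeta\rho(\tau),\,\zeta\beta\,\big|\,\zeta\bigr).
\end{equation}
With $\int d^4\zeta\,\zeta^a\zeta^b\zeta^c\zeta^d=\varepsilon^{abcd}$,
eq.~\eqref{eq:F} becomes
\begin{align}
F(\delta_k,\partial_\tau)
&=\tilde\kappa\,\varepsilon^{abcd}\,\delta\beta_a
\bigl(\tfrac16D^1_b+\tfrac12\dot\rho_b\bigr)D^1_cD^1_dK\nonumber\\
&=\tilde\kappa\int d^4\zeta\,(\zeta\delta\beta)\,(1+\zeta\dot\rho)\,
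K\bigl(B(\tau,\zeta)\bigr).\label{eq:berezin}
\end{align}
The two terms in the first line are the third and second orders of the
exponential. This formula is exact in $\beta$ and $\rho$. Note that an affine
function of $B$ in place of $K$ gives zero, since it cannot supply enough
$\zeta$'s.

\subsection{Insertion from an Additional Edge}

Consider the self-dual loop with an additional twistor,
\begin{equation}
R_k(Z)=R(\dots,k,Z,k+1,\dots),\qquad Z=W_k+\epsilon B.
\end{equation}
Write $B=(1,0,b)$ and $W_{k+1}=(1,0,b_+)$. By flatness, the new contour is
equivalent to the old one with edge $k$ replaced by three pieces. The first
lies in the plane $y_2=0$ and ends at $y_1=b$. The second lies in the plane
$y_2=\epsilon(b-y_1)$ of $Z$ and ends at $y_1=b_+$. The third lies in the plane
$y_1=b_+$ of $W_{k+1}$ and returns to $y_2=0$. In the gauge \eqref{eq:K} the
connection along these pieces is of order $\epsilon$, and its integral is
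\begin{equation}
\epsilon\Bigl(K(b)-K(b_+)-(b-b_+)^I\frac{\partial K}{\partial y^I_1}(b_+)\Bigr)
+\mathcal{O}(\epsilon^2).
\end{equation}
So the derivative in $\epsilon$ inserts $K(B)$ up to an affine function, which
drops out of \eqref{eq:berezin}. We conclude that
\begin{equation}\label{eq:insertion}
\delta_k\WL_1=C\int_0^1d\tau\int d^4\zeta\,(\zeta\delta\beta)(1+\zeta\dot\rho)\,
\partial_\epsilon R_k\bigl(W_k+\epsilon B(\tau,\zeta)\bigr)\big|_{\epsilon=0}.
\end{equation}
The number $C$ depends neither on $n$ nor on the Grassmann degree. We will fix
it from \eqref{eq:dM}.

\subsection{Regularization}
\label{sec:reg}

As it stands, \eqref{eq:insertion} is singular. The integrand has a pole at
$z_4(B)=0$, where the inserted operator lies on the null edge, and the
$\tau$ integral diverges at its ends. We displace $z_4(B)$ by a small bosonic
amount and cut off the ends of the interval.

The $h=0$ part of \eqref{eq:insertion} is the same formula for $\delta_kM$, with
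$R_k$ replaced by its NMHV part $R^{(1)}_k$. We use one regulator for all
Grassmann degrees. Then $\delta_kP$ is given by \eqref{eq:insertion} with the
replacement
\begin{equation}\label{eq:subtraction}
R_k\to R_k-R\,R_k^{(1)}.
\end{equation}
We will see that in this combination the displacement, and after it the cutoff,
can be removed.

\section{Wilson Loop Expectation Value}
\label{sec:vev}

\subsection{Collinear Expansion}

Let $E$ be $W_{k-1}$ or $W_{k+1}$. For a given $j$ we decompose the bosonic part
of $B$ as
\begin{equation}
B=b_kW_k+b_EE+J,\qquad J=b_{j-1}W_{j-1}+b_jW_j,
\end{equation}
and regard $J$ as a supertwistor with these coefficients. The four-brackets in
$[E,k,Z,j-1,j]$ are the coefficients of the linear relation among its five
entries. Therefore $[E,k,Z,j-1,j]=\epsilon\,r^E_j+\mathcal{O}(\epsilon^2)$ with
\begin{equation}\label{eq:r}
r^E_j(B)=\frac{\delta^{0|4}(\chi_B-b_k\chi_k-b_E\chi_E-\chi_J)}
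{\br{E,k,j-1,j}\;b_E\,b_{j-1}\,b_j}\,.
\end{equation}
Now apply \eqref{eq:bcfw1} or \eqref{eq:bcfw2} with $Y=W_k$. The twistors $Z$,
$\hat Y$ and $\hat Z$ all tend to $W_k$, so that
\begin{equation}\label{eq:collinear}
R_k(W_k+\epsilon B)=R+\epsilon\Bigl(L^E(B)+\sum_jr^E_j(B)\,T_{jk}(J)\Bigr)
+\mathcal{O}(\epsilon^2).
\end{equation}
The function $L^E$ comes from the first term of the recursion. It is linear in
$B$ and does not contribute to \eqref{eq:insertion}. The sum runs over
$j=k+3,\dots,k-2$ and one boundary value, which is $j=k+2$ for $E=W_{k-1}$ and
$j=k-1$ for $E=W_{k+1}$. The subtraction \eqref{eq:subtraction} replaces
$T_{jk}$ by $T_{jk}-R$.

Only the boundary term has a pole at $z_4(B)=0$. It sits at $b_{k+2}=0$ or
$b_{k-2}=0$, respectively, where $J$ is proportional to $W_{k+1}$ or $W_{k-1}$.
At these points $T_{jk}(J)=R$. The subtraction thus cancels the pole, and the
displacement can be set to zero.

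\subsection{Edge Correlator}

In the frame \eqref{eq:frame} we have $E=(1,0,e,0|0)$ with $e=0$ or $e=1$. We
write \eqref{eq:r} as
\begin{equation}
r^E_j=\int\frac{db_{j-1}\,db_j}{b_E\,b_{j-1}\,b_j}\;
\delta(f_1)\,\delta(f_2)\,\delta^{0|4}(\zeta-\chi_J),
\end{equation}
where $f_1=(z_3-ez_1)(J-B)$, $f_2=z_4(J-B)$ and $b_E=1-z_1(J)$. The bosonic
delta functions stand for a residue: one solves $f_1=f_2=0$ and divides by
$\det\partial(f_1,f_2)/\partial(b_{j-1},b_j)$. This is an integral over a small
torus, so it commutes with the integral over $\zeta$.

We do the latter first. It sets $\zeta=\chi_J$, and by \eqref{eq:V} this gives
\begin{align}
f_1&=J\cdot\bar V_\tau-(\tau-e)\,b_E,& f_2&=J\cdot\Wb_k,\nonumber\\
1+\zeta\dot\rho&=b_E-J\cdot\partial_\tau\bar V_\tau,&
\zeta\delta\beta&=-J\cdot\delta\Wb_k.
\end{align}
The condition $f_2=0$ now places $J$ at the \emph{supersymmetric} intersection
point $I_{jk}$, for every $\tau$. This is why the integral can be done to all
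orders in $\bar\chi$.

For any linear form $p$ and any function $\phi$ we have
\begin{equation}\label{eq:residue}
\int\frac{db_{j-1}\,db_j}{b_{j-1}\,b_j}\,\delta\bigl(p(J)-1\bigr)\,
\delta(J\cdot\Wb_k)\,(J\cdot\delta\Wb_k)\,\phi(J)
=\phi\Bigl(\frac{I_{jk}}{p(I_{jk})}\Bigr)\,\delta\log t_{jk}.
\end{equation}
Indeed, the solution is $b_j=1/p(I_{jk})$ and $b_{j-1}=-t_{jk}b_j$, the
determinant is $-\tp{j-1}{k}\,p(I_{jk})$, and
$I_{jk}\cdot\delta\Wb_k=\tp{j}{k}\,\delta\log t_{jk}$. In our case
$f_1=(\tau-e)(p(J)-1)$ with $p(J)=z_1(J)+J\cdot\bar V_\tau/(\tau-e)$, and
$b_E=J\cdot\bar V_\tau/(\tau-e)$ on the solution. With the abbreviation
\begin{equation}
\Omega_{jk}=\bigl(T_{jk}(I_{jk})-R\bigr)\,\delta\log t_{jk}
\end{equation}
we find, for $j=k+3,\dots,k-2$,
\begin{equation}\label{eq:edgeintegrand}
\int d^4\zeta\,(\zeta\delta\beta)(1+\zeta\dot\rho)\,r_j^E\,
\bigl(T_{jk}(J)-R\bigr)
=\Omega_{jk}\,\partial_\tau\log\frac{I_{jk}\cdot\bar V_\tau}{\tau-e}\,.
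\end{equation}
The boundary term does not contribute. There $f_2=0$ sets $b_{k\pm2}=0$, the
factor $(T_{jk}-R)/b_{k\pm2}$ is regular, and
$J\cdot\delta\Wb_k=b_{k\pm2}\,\delta\tp{k\pm2}{k}$ vanishes.

The two recursions represent the same function, so the sum of
\eqref{eq:edgeintegrand} over $j$ cannot depend on $e$. This yields the sum rule
\begin{equation}\label{eq:sumrule}
\sum_{j=k+3}^{k-2}\Omega_{jk}=0.
\end{equation}
The poles at the ends of the edge therefore cancel, and the cutoff can be
removed. The $\tau$ integral gives
$\log(I_{jk}\cdot\bar V_1/I_{jk}\cdot\bar V_0)$. By \eqref{eq:sumrule}, factors
independent of $j$ may be dropped from this logarithm, and by \eqref{eq:DeltaI}
it may then be replaced by $\log(\Delta_{j,k+1}/\Delta_{j,k})$.

The same computation with $T_{jk}-R$ replaced by $1$ gives the terms of
$\delta_kM$ for distant edges. There the coefficient of $\delta\log\tp{j}{k}$
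comes out as $C$ times \eqref{eq:dM}. Hence $C=1$, and
\begin{equation}\label{eq:edge}
\delta_kP=\sum_{j=k+3}^{k-2}\Omega_{jk}\,\log\frac{\Delta_{j,k+1}}{\Delta_{j,k}}\,.
\end{equation}
The right-hand side consists of superconformal invariants, so the equation
holds in any frame. By \eqref{eq:sumrule} it is also independent of the scales
of the conjugate twistors.

\subsection{Compatibility at the Vertices}
\label{sec:closed}

We have regularized each edge separately, so we must check that the $n$
equations \eqref{eq:edge} have a common solution. We now prove that their
right-hand sides form a closed one-form on the space of the $\bar\chi$'s.

By \eqref{eq:DeltaI}, each term of \eqref{eq:edge} depends on $\Wb_k$ only
through the single variable $t_{jk}$. Two variations of the same edge are
therefore compatible. For non-adjacent edges both mixed derivatives vanish. For
adjacent edges we have to show that
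\begin{equation}\label{eq:closed}
\sum_{j=k+3}^{k-2}\Omega_{jk}\,\delta_{k+1}\log\Delta_{j,k+1}
+\sum_{j=k+4}^{k-1}\Omega_{j,k+1}\,\delta_k\log\Delta_{j,k+1}=0.
\end{equation}
The two sums contain different products of tree functions. We will relate them
by a residue theorem on the twistor line of the common vertex.

Choose a frame in which $W_{k-1},W_k,W_{k+1},W_{k+2}$ are the four bosonic unit
vectors, in this order, and normalize
\begin{equation}
Z\cdot\Wb_k=z_4-\chi\beta,\qquad Z\cdot\Wb_{k+1}=z_1-\chi\beta'.
\end{equation}
Consider the rational function
\begin{multline}
f(Z)=R_k(Z)-[k-1,k,Z,k+1,k+2]\\
\times R(\dots,k-1,\;z_1W_{k-1}+z_2W_k,\;z_3W_{k+1}+z_4W_{k+2},\;k+2,\dots).
\end{multline}
The subtracted term is the boundary term $j=k+2$ of the recursion
\eqref{eq:bcfw1} for the adjacent pair $(W_k,Z)$. It is also the boundary term
$j=k$ of the recursion \eqref{eq:bcfw2} for the pair $(Z,W_{k+1})$. All other
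terms of the first recursion are regular at $\epsilon=0$, $B=W_{k+1}$. So
$f(W_k+\epsilon B)$ is analytic in $(\epsilon,B)$ near that point, and it has
the expansion \eqref{eq:collinear} without the boundary term. In the same way,
the second recursion shows that $f(W_{k+1}+\epsilon B)$ is analytic near
$\epsilon=0$, $B=W_k$.

In particular, $f$ has no poles along $z_1=0$ or $z_4=0$. Its other possible
poles are $z_2=0$, $z_3=0$, the remaining brackets $\br{k,Z,j-1,j}$ and
$\br{Z,k+1,j-1,j}$, and the poles of the shifted factor $R$. None of them meets
the line $Z=W_k+sW_{k+1}$ at $s\neq0,\infty$. On this line the brackets are
$s\br{k,k+1,j-1,j}$ and $\br{k,k+1,j-1,j}$, and the shifted polygon is the
original one.

Now let $\nu=(\zeta\beta',0,0,\zeta\beta|\zeta)$ and define
\begin{equation}
H(s)=\int d^4\zeta\,(\zeta\delta\beta)(\zeta\delta\beta')\,
f(W_k+sW_{k+1}+\nu).
\end{equation}
This is a rational function of $s$, regular for $s\ne0,\infty$. It picks out
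the terms of $f$ which are quadratic in $\nu$.

For small $s$ we use \eqref{eq:collinear} with $\epsilon=s$, $E=W_{k-1}$ and
$B=W_{k+1}+\nu/s$. The term of order $\epsilon^m$ contributes at order
$s^{m-2}$, and the term with $m=0$ is constant. Hence $sH(s)$ has a limit, given
by the terms $r_j^E\,T_{jk}$ at $B=W_{k+1}+\nu$. After setting $\zeta=\chi_J$ we
have $f_1=z_3(J)-1$, $f_2=J\cdot\Wb_k$ and $b_E=-J\cdot\Wb_{k+1}$. Eqs.\
\eqref{eq:residue} and \eqref{eq:DeltaI} give
\begin{equation}\label{eq:H0}
\lim_{s\to0}sH(s)=-\sum_{j=k+3}^{k-2}T_{jk}(I_{jk})\;
\delta\log t_{jk}\;\delta_{k+1}\log\Delta_{j,k+1}.
\end{equation}

For large $s$ we rescale the argument of $f$ to $W_{k+1}+s^{-1}(W_k+\nu)$. The
brackets $[Z,k+1,k+2,j-1,j]$ of the second recursion have the form
\eqref{eq:r}, with denominator $\br{k+1,k+2,j-1,j}\,b_{k+2}\,b_{j-1}\,b_j$. Now
$f_1=J\cdot\Wb_{k+1}$, $f_2=z_2(J)-1$ and $b_{k+2}=-J\cdot\Wb_k$. The two delta
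functions come in the opposite order to \eqref{eq:residue}, which costs a sign:
\begin{equation}\label{eq:Hinf}
\lim_{s\to\infty}sH(s)=+\sum_{j=k+4}^{k-1}T_{j,k+1}(I_{j,k+1})\;
\delta\log t_{j,k+1}\;\delta_k\log\Delta_{j,k+1}.
\end{equation}

Thus $sH(s)$ is regular on all of $\mathbb{CP}^1$. It is therefore constant,
and \eqref{eq:H0} equals \eqref{eq:Hinf}. Applied to the NMHV part of $f$, the
argument gives the same equality with every $T$ replaced by $1$. Subtracting
$R$ times the second equality from the first proves \eqref{eq:closed}.

\subsection{Integrated Result}

By the Poincar\'e lemma for odd variables, eqs.~\eqref{eq:edge} have a unique
solution with the value $P^0$ at $\bar\chi=0$. Since $\delta_kP$ is the sum of
a term depending on $\Wb_k,\Wb_{k+1}$ and a term depending on
$\Wb_k,\Wb_{k-1}$, each monomial of $P$ contains the $\bar\chi$'s of at most two
edges. This implies
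\begin{equation}
2(P-P^0)=\sum_k\bigl(P-P|_{\bar\chi_k=0}\bigr)
+\sum_k\bigl(P-P|_{\bar\chi_k=0}\bigr)\Big|_{\bar\chi_i=0\text{ for }i\ne k}\,.
\end{equation}
Indeed, a monomial involving one edge is counted once by each sum, and a
monomial involving two edges is counted twice by the first. Each difference on
the right is an integral of \eqref{eq:edge} over the variables $t_{jk}$. In
terms of the rational one-forms
\begin{equation}
\omega_{jk}(t)=\bigl(T_{jk}(I_j(t))-R\bigr)\,\frac{dt}{t}\,,
\end{equation}
which depend only on chiral tree data, we obtain our main result
\begin{equation}\label{eq:main}
\boxed{\;
P=P^0+\frac12\sum_{k=1}^n\sum_{j=k+3}^{k-2}\int_{t^0_{jk}}^{t_{jk}}
\omega_{jk}(t)\,
\log\frac{\bigl(I_j(t)\cdot\Wb_{k+1}\bigr)\bigl(I_j(t)\cdot\Wb^0_{k+1}\bigr)}
{\bigl(I_j(t)\cdot\Wb_{k-1}\bigr)\bigl(I_j(t)\cdot\Wb^0_{k-1}\bigr)}\,.\;}
\end{equation}
The part of $RM+P$ with hypercharge $\ell-1$ is the $\ell$-loop term we were
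looking for.

There is no choice of contour in \eqref{eq:main}. Since
$(t_{jk}-t^0_{jk})^5=0$, each integral is a Taylor sum with four terms. It can
also be done in closed form. The poles of $T_{jk}(I_j(t))$ are simple and lie
at the distinct points where $I_j(t)$ meets a plane $(k,m-1,m)$. At $t=0$ and
$t=\infty$ two adjacent arguments of one factor $R$ collide, and this limit is
regular by \eqref{eq:collinear} and its mirror image. So $\omega_{jk}$ is the
sum of its residues times $d\log(t-t_*)$. For a non-constant linear function
$L(t)$, with $L_*=L(t_*)$, one has
\begin{equation}\label{eq:primitive}
\int d\log(t-t_*)\,\log L=\tfrac12\log^2L
+\log L\,\log\Bigl(1-\frac{L_*}{L}\Bigr)-\Li_2\frac{L_*}{L}\,,
\end{equation}
and a constant $L$ gives a product of two logarithms.

\section{Superconformal Symmetry}
\label{sec:symmetry}

The derivation used superconformal symmetry only for the classical constraints
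and for the tree functions. Neither $P^0$ nor the second term in
\eqref{eq:main} is invariant by itself. We now show that their sum is.

Let $\mathrm{J}$ be an infinitesimal superconformal transformation. It maps
polygons with equal $W$'s to polygons with equal $W$'s, and it leaves the
one-form \eqref{eq:edge} invariant. Therefore $\delta(\mathrm{J}P)=0$, and it is
enough to evaluate $\mathrm{J}P$ at $\bar\chi=0$.

Conformal transformations, R-symmetry and the supercharges
$z\,\partial/\partial\chi$ preserve the locus $\bar\chi=0$. They annihilate
$P^0$, and hence also $P$.

The remaining supercharges move away from this locus. Along it they split as
$\mathrm{J}=\Qb+\delta'$. Here $\Qb$ is the chiral generator, which keeps
$\Wb_k=\Wb_k^0$, and $\delta'$ is a variation of the $\bar\chi$'s. Since
$t_{jk}$ is invariant under $\mathrm{J}$, we have
$\delta'\log t_{jk}=-\Qb\log t^0_{jk}$. Eq.~\eqref{eq:edge} then gives
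\begin{equation}
\mathrm{J}P=\Qb P^0-\sum_{k=1}^n\sum_{j=k+3}^{k-2}
\bigl(T_{jk}(I^0_{jk})-R\bigr)
\log\frac{\Delta^0_{j,k+1}}{\Delta^0_{j,k}}\;\Qb\log t^0_{jk}.
\end{equation}
Up to a factor independent of $j$, which drops out by \eqref{eq:sumrule},
$\Delta^0_{j,k}$ equals $\br{k-1,k,j-1,j}$. The right-hand side thus vanishes
by \eqref{eq:Qbar}, and
\begin{equation}
\mathrm{J}P=0\qquad\text{for all }\mathrm{J}\in\mathfrak{psu}(2,2|4).
\end{equation}
In this sector the whole superconformal anomaly of the Wilson loop is
$\mathrm{J}\WL_1=R\,\mathrm{J}M$. The factor $\mathrm{J}M$ depends on the
regulator and was analyzed in ref.~\cite{BHSV}.

\section{Two-Loop Results}
\label{sec:two}

\subsection{General Polygon}

At two loops we need only the NMHV part of $\omega_{jk}$. Write
$R_{k;lm}=[k,l-1,l,m-1,m]$, with labels in the range $k+2,\dots,k-1$ and with
$R_{k;l,l+1}=0$. The recursion gives $R^{(1)}=\sum_{l<m}R_{k;lm}$. We use the
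same formula, with base point $W_k$, for both factors of $T_{jk}$. The brackets
containing $I_j(t)$ are
\begin{equation}
[k,l-1,l,j-1,I_j(t)]=\frac{s_l\,R_{k;lj}}{s_l-t}\,,\qquad
[k,I_j(t),j,m-1,m]=\frac{t\,R_{k;jm}}{t-s_m}\,,
\end{equation}
where $s_l=\br{k,l-1,l,j}/\br{k,l-1,l,j-1}$. To see this, rewrite the linear
relation among the five twistors in terms of $I_j(t)$, which changes just one
coefficient. Subtracting $R^{(1)}$ we find
\begin{equation}\label{eq:omega1}
\omega^{(1)}_{jk}=-\sum_{l\le j<m}R_{k;lm}\,d\log t
-\sum_{l<j}R_{k;lj}\,d\log(t-s_l)+\sum_{m>j}R_{k;jm}\,d\log(t-s_m).
\end{equation}
Together with \eqref{eq:main} and \eqref{eq:primitive}, this gives the two-loop
term of hypercharge one for any $n$.

\subsection{Hexagon}
\label{sec:hexagon}

For $n=6$ we can avoid the split into $P^0$ and a correction. Let
$(m)=[m+1,\dots,m+5]$, so that $R^{(1)}=(1)+(3)+(5)=(2)+(4)+(6)$. We use the
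cross-ratios $X_k=X_{k+3,k}$ of ref.~\cite{BHSV},
\begin{equation}
X_k=\frac{\tp{k+2}{k}\tp{k+3}{k-1}}{\tp{k+2}{k-1}\tp{k+3}{k}}\,,\qquad
v_k=\frac{X_k}{1-X_k}\,,
\end{equation}
and the variations
\begin{equation}
\alpha_k=\delta\log\frac{\tp{k+2}{k}}{\tp{k+3}{k}}\,,\qquad
\gamma_k=\delta\log\frac{\tp{k+4}{k}}{\tp{k+3}{k}}\,,\qquad
\delta\log X_k=\alpha_k+\gamma_{k-1}.
\end{equation}

The fermionic delta function in $(m)$ promotes the linear relation
$\sum_{i\ne m}c_iW_i=0$ from the bosonic components to the full supertwistors.
The $c_i$ are chiral, so $\delta c_i=0$. Contracting the relation with the
$\Wb_k$ gives identities which hold when multiplied by $(m)$. For example,
$(k+3)(\alpha_k-\gamma_k)=0$.

For $k=6$ and $j=3$, eq.~\eqref{eq:omega1} reads
$-R^{(1)}d\log t+(1)\,d\log(t-s_5)$. On the support of $(1)$ we have
$t_{36}-s_5=-c_4\tp{4}{6}/(c_3\tp{2}{6})$. Hence the NMHV part of
$\Omega_{k+3,k}$ is
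\begin{equation}\label{eq:ek}
e_k=R^{(1)}\alpha_k+(k+1)(\gamma_k-\alpha_k)
=R^{(1)}\gamma_k+(k-1)(\alpha_k-\gamma_k).
\end{equation}
By \eqref{eq:sumrule}, that of $\Omega_{k+4,k}$ is $-e_k$. The four
determinants in \eqref{eq:edge} combine into $v_kv_{k+1}$, so
\begin{equation}\label{eq:dPhex}
\delta P=\sum_{k=1}^6e_k\log(v_kv_{k+1})=\sum_{k=1}^6(e_k+e_{k-1})\log v_k.
\end{equation}
There is no N$^2$MHV term. Both $T_{jk}$ and $P^0$ vanish at that degree, and
on the support of the N$^2$MHV part of $R$ all six twistors span a bosonic
four-plane, which forces $\delta t_{jk}=0$.

Next we contract the relation for $(6)$ with $\Wb_4,\Wb_5$ and with
$\Wb_1,\Wb_2$. This gives $\Delta_{2,5}=(c_3/c_1)\tp{2}{4}\tp{3}{5}$ and
$\Delta_{5,2}=(c_3/c_5)\tp{4}{2}\tp{3}{1}$, that is
\begin{equation}
v_5=\frac{c_1\tp{1}{5}}{c_3\tp{3}{5}}\,,\qquad
v_2=\frac{c_5\tp{5}{1}}{c_3\tp{3}{1}}\qquad\text{on the support of }(6).
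\end{equation}
So $\delta\log v_k$ equals $\alpha_k-\gamma_k$ when multiplied by $(k+1)$, and
$\gamma_{k-1}-\alpha_{k-1}$ when multiplied by $(k+4)$. Using the first form of
\eqref{eq:ek} for $e_k$ and the second for $e_{k-1}$, we get
\begin{equation}
e_k+e_{k-1}=R^{(1)}\,\delta\log X_k-\bigl((k+1)+(k+4)\bigr)\,\delta\log v_k.
\end{equation}
Now \eqref{eq:dPhex} can be integrated term by term:
\begin{equation}\label{eq:hexagon}
\boxed{\;
P=R^{(1)}\Bigl[\sum_{k=1}^6\bigl(\Li_2X_k+\tfrac12\log^2X_k\bigr)
-\frac{\pi^2}{3}\Bigr]
-\frac12\sum_{k=1}^6\bigl((k+1)+(k+4)\bigr)\log^2\frac{X_k}{1-X_k}\,.\;}
\end{equation}
The integration leaves room for an arbitrary function of the chiral variables.
In App.~\ref{app:hexagon} we show that \eqref{eq:hexagon} already equals the
known ratio function at $\bar\chi=0$, so no such function is present.

This also tests the whole computation. Apart from the constant $\pi^2/3$, the
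manifestly superconformal expression \eqref{eq:hexagon} was obtained from
\eqref{eq:edge} alone, with $C$ taken from the one-loop result. It nevertheless
reproduces the one-loop NMHV ratio function, including its sign and
normalization.

\section{Conclusions}
\label{sec:concl}

We have computed the terms of hypercharge $\pm(\ell-1)$ in the $\ell$-loop
expectation value of a null polygon in full superspace, for every $\ell\ge2$.
They are the tree function times the one-loop result of ref.~\cite{BHSV}, plus
the finite superconformal function \eqref{eq:main}. All dependence on the
antichiral fermions is fixed by tree amplitudes, and it couples only adjacent
edges.

At two loops, four of the five hypercharge sectors are now known. We have not
computed the fifth, $h=0$, which contains the two-loop MHV amplitude. It
belongs to the order $\kappa^2$ in \eqref{eq:expansion}. There the insertion
\eqref{eq:F} needs its first correction away from the self-dual theory, and the
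gauge \eqref{eq:K} is no longer available. We have also made no statement about
the level-one Yangian generators. The function \eqref{eq:hexagon} is a natural
place to study them, since it is finite, superconformal and associated with a
single contour.

\appendix
\section{Chiral Limit of the Hexagon}
\label{app:hexagon}

At $\bar\chi=0$ each four-bracket can be traded for the two-bracket $(ij)$ of
the omitted labels, for six points on $\mathbb{CP}^1$. Then
$X_6=(12)(34)/((13)(24))$ and $1-X_6=(14)(23)/((13)(24))$, and cyclically. It
follows that
\begin{equation}\label{eq:urel}
v_kv_{k+1}=u_k=u_{k+3},\qquad
1-u_{k+1}=\frac{X_k}{(1-X_{k-1})(1-X_{k+1})}\,,
\end{equation}
where $u_1=\br{1234}\br{4561}/(\br{1245}\br{3461})$ and its cyclic images are
the usual cross-ratios. With $l_k=\log u_k$, the ratio function~\cite{ratio},
in the form given in eqs.~(3.19) and (3.20) of ref.~\cite{CHH}, is
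\begin{equation}\label{eq:P0}
P^0=R^{(1)}\Bigl[\sum_{k=1}^3\Li_2(1-u_k)-\frac{\pi^2}{3}\Bigr]
+\sum_{k=1}^3\bigl(R^{(1)}-(k+1)-(k+4)\bigr)\,l_kl_{k+2}.
\end{equation}

Put $\xi_k=\log v_k$ and $w_k=\log(1-X_k)$. The first relation in
\eqref{eq:urel} implies $\xi_k+\xi_{k+3}=l_k-l_{k+1}+l_{k+2}$ and
$\xi_k-\xi_{k+3}=(-1)^k\eta$ for some $\eta$. We use this to rewrite
$\xi_k^2+\xi_{k+3}^2$ in the last sum of \eqref{eq:hexagon}. The difference
between \eqref{eq:hexagon} and \eqref{eq:P0} becomes $R^{(1)}G$ with
\begin{equation}
G=\sum_{k=1}^6\bigl(\Li_2X_k+\tfrac12\log^2X_k\bigr)
-\sum_{k=1}^3\bigl(\Li_2(1-u_k)+\tfrac12l_k^2\bigr)-\tfrac12\eta^2.
\end{equation}
Its differential is
\begin{equation}\label{eq:dG}
dG=\sum_{k=1}^6\xi_k\,d(\xi_k+w_k)
+\sum_{k=1}^3l_k\,d\bigl(\log(1-u_k)-l_k\bigr)-\eta\,d\eta.
\end{equation}

Let a superscript $+$ denote the average over $k$ and $k+3$, so that
$\xi_k=\xi_k^++\frac12(-1)^k\eta$ and $\sum_k(-1)^k\xi_k=3\eta$. By
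\eqref{eq:urel}, the sequence $\xi_k+w_k-w_{k-1}-w_{k+1}$ has period three. Its
alternating sum therefore vanishes, which gives $\sum_k(-1)^kw_k=-\eta$. The
$\eta$ term of $\xi_k$ in the first sum of \eqref{eq:dG} thus cancels
$-\eta\,d\eta$.

For the rest, put $\sigma=\sum_{k=1}^3\xi^+_k$ and $w=\sum_{k=1}^3w^+_k$. Then
$l_{k+1}=\sigma-\xi^+_k$ and $\log(1-u_{k+1})=\xi_k^++2w_k^+-w$, so
\begin{equation}
dG=\sum_{k=1}^3\Bigl[2\xi^+_k\,d(\xi_k^++w_k^+)
+(\sigma-\xi^+_k)\,d\bigl(2\xi_k^++2w_k^+-\sigma-w\bigr)\Bigr]=0.
\end{equation}

It remains to evaluate $G$ at one point. For six equally spaced points on a
circle we have $X_k=\frac13$, $u_k=\frac14$ and $\eta=0$, and
\begin{equation}
G=3\bigl(2\Li_2\tfrac13+\log^23-\Li_2\tfrac34-2\log^22\bigr).
\end{equation}
This vanishes by the five-term relation
$\Li_2\frac14=2\Li_2\frac12-2\Li_2\frac13-\log^2\frac32$ and the reflection
formula $\Li_2x+\Li_2(1-x)=\frac{\pi^2}{6}-\log x\log(1-x)$ at $x=\frac12$ and
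$x=\frac14$. Hence $G=0$.

\end{document}
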